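\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\GL}{\mathrm{GL}}

\title[Discontinuity of pressure and dimension]{Discontinuity of the singular value pressure and of the dimension of $C^1$ repellers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a dichotomy for continuous linear cocycles over a full shift, in any dimension: a cocycle is either dominated, or a limit of discontinuity points of the singular value pressure. The same holds for the maximal Lyapunov exponent, and its approximation by periodic orbits fails on a dense set of non-dominated cocycles. We also construct planar $C^1$ repellers of Hausdorff dimension close to one that are $C^1$ limits of smooth repellers of box dimension close to zero. Thus dimension is not lower semicontinuous, and the continuity theorems of Feng--Shmerkin and Cao--Pesin--Zhao do not extend to the $C^1$ setting.
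\end{abstract}

\maketitle

\emph{keywords:} Subadditive pressure; Dominated splitting; Lyapunov exponents; Non-conformal repellers.

\section{Introduction and statement of the results}

Let $T$ be the shift on $\Sigma=\{0,\dots,\kappa-1\}^{\mathbb Z}$, $\kappa\ge2$. Fix $d\geq2$, and let $\mathcal C$ be the space of continuous cocycles $A\colon\Sigma\to\GL(d,\R)$ with the uniform topology. We write $A^n(x)=A(T^{n-1}x)\cdots A(x)$. Fix a nonzero vector $\alpha$ with $\alpha_1\ge\dots\ge\alpha_d\ge0$, and put $\varphi(M)=\prod_j\sigma_j(M)^{\alpha_j}$, where $\sigma_1\ge\dots\ge\sigma_d$ are the singular values. The \emph{pressure} of $A$ is
\[
P(A)=\lim_{n\to\infty}\frac1n\log Z_n(A),\qquad
Z_n(A)=\sum_{|u|=n}\ \sup_{x\in[u]}\varphi(A^n(x)),
\]
where $[u]$ is the cylinder of the word $u$. The choice
\[
\alpha=(1,\dots,1,s-\lfloor s\rfloor,0,\dots,0),
\]
with $\lfloor s\rfloor$ ones, gives Falconer's singular value function $\varphi^s$ \cite{Fa}. For a contracting derivative cocycle, the value of $s$ at which the pressure vanishes is the \emph{singularity dimension}. It is the basic upper bound for the dimension of a non-conformal $C^1$ repeller \cite{FSi}.

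Subadditivity makes $P$ upper semicontinuous. Whether it is continuous is a harder question. Feng and Shmerkin \cite{FS} proved continuity for cocycles depending on one coordinate, and Morris \cite{Mo} gave a second proof. Cao, Pesin and Zhao \cite{CPZ} treated H\"older cocycles and deduced that the singularity dimension of $C^{1+\gamma}$ repellers is continuous. Their method approximates the pressure from below on dominated subsystems, and it uses the H\"older condition. As far as we know, the case of continuous cocycles, which is the one arising in $C^1$ dynamics, has remained open.

For one fixed invariant measure, discontinuity is well understood. Following a program of Ma\~n\'e \cite{Ma}, Bochi \cite{B1} and Bochi--Viana \cite{BV} showed that, in the absence of domination, small perturbations lower the Lyapunov exponents. This does not decide the question for $P$. The pressure is a supremum over all invariant measures \cite{CFH}, and these include the periodic ones, whose exponents are continuous. To lower $P$ one has to deal with all orbits at once.

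We say that $A$ is \emph{$i$-dominated}, $1\le i<d$, if $\sigma_{i+1}(A^n(x))/\sigma_i(A^n(x))$ tends to zero exponentially fast, uniformly in $x$. Our first result identifies the cocycles near which the pressure is continuous.

\begin{maintheorem}\label{T1}
Let $A\in\mathcal C$.
\begin{itemize}
\item If $A$ is $i$-dominated for every $i<d$ with $\alpha_i>\alpha_{i+1}$, then $P$ is continuous on a neighborhood of $A$.
\item Otherwise, every neighborhood of $A$ contains a discontinuity point $B$ of $P$. More precisely, there are $c>0$ and locally constant cocycles $B_K\to B$ such that $P(B_K)\le P(B)-c$ for all $K$.
\end{itemize}
\end{maintheorem}

The zero temperature counterpart of $P$ is the \emph{maximal Lyapunov exponent}
\[
\chi(A)=\lim_{n\to\infty}\frac1n\log\sup_x\|A^n(x)\|.
\]
For H\"older cocycles, Kalinin \cite{K} proved that $\chi(A)$ is the supremum of the top exponents of periodic orbits. Bochi \cite{B2} constructed a continuous cocycle for which this fails; his example is the closest earlier result that we know. We show that the failure is dense wherever domination does not prevent it.

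\begin{maintheorem}\label{T2}
If $A\in\mathcal C$ is not $1$-dominated, then every neighborhood of $A$ contains a discontinuity point $B$ of $\chi$ such that
\[
\chi(B)>\sup\Big\{\lim_{n\to\infty}\frac1n\log\|B^n(x)\| : x\text{ periodic}\Big\}.
\]
\end{maintheorem}

We now turn to dimension. For horseshoes on surfaces it is continuous in the $C^1$ topology \cite{PV}. Without conformality it can jump \emph{up} under perturbation, as for Bedford--McMullen carpets \cite{Mc} and the horseshoes of Bonatti, D\'iaz and Viana \cite{BDV1}. The next theorem shows that it can also collapse.

\begin{maintheorem}\label{T3}
For every $\epsilon>0$ there are a $C^1$ iterated function system $F$ on the unit disc of $\R^2$, with disjoint images, and $C^\infty$ systems $F_K\to F$ in the $C^1$ topology, whose limit sets satisfy
\[
\dim_H\Lambda(F)>1-\epsilon,\qquad \overline{\dim}_B\,\Lambda(F_K)<\epsilon\quad\text{for all }K.
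\]
The singularity dimensions of $F$ and $F_K$ satisfy the same inequalities.
\end{maintheorem}

These limit sets are repellers of the expanding maps given by the inverse branches. The construction also applies to diffeomorphisms.

\begin{corollary}\label{C1}
On every three-dimensional manifold and for every $\epsilon>0$, some $C^1$ diffeomorphism has a horseshoe of Hausdorff dimension larger than $1-\epsilon$, and is a $C^1$ limit of smooth diffeomorphisms for which the continuation of this horseshoe has upper box dimension smaller than $\epsilon$.
\end{corollary}

Theorems~\ref{T1} and~\ref{T2} concern two-sided shifts. In the one-sided setting of Theorem~\ref{T3} we give examples and make no density claim. Over non-invertible maps the Ma\~n\'e--Bochi theorem itself fails \cite{VY}.

\section{Notation, definitions and basic results}

\subsection{Singular values}
Put $\beta_j=\alpha_j-\alpha_{j+1}\geq0$, with $\alpha_{d+1}=0$, and $|\alpha|=\sum_j\alpha_j=\sum_j j\beta_j$. Then
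\[
\varphi(M)=\prod_{j=1}^d\|\wedge^jM\|^{\beta_j},
\]
so $\varphi$ is submultiplicative. Once an index $i<d$ is fixed, we write
\begin{equation}\label{gap}
\begin{split}
\gap(M)&=\log\frac{\sigma_i(M)}{\sigma_{i+1}(M)}\\
&=2\log\|\wedge^iM\|-\log\|\wedge^{i-1}M\|-\log\|\wedge^{i+1}M\|.
\end{split}
\end{equation}
Multiplication by a matrix $L$ with $\|L^{\pm1}\|\le e^C$ changes each $\log\sigma_j$ by at most $C$. We use this without comment.

Choose a singular value decomposition of $M$. Let $U(M)$ be spanned by its first $i$ left singular vectors, and $V(M)$ by its last $d-i$ right singular vectors.

\begin{lemma}\label{cancel}
If $G\,U(M)\cap V(M')\ne\{0\}$, then
\[
\|\wedge^i(M'GM)\|\le\|\wedge^iM'\|\,\|\wedge^iG\|\,\|\wedge^iM\|\,\big(e^{-\gap(M)}+e^{-\gap(M')}\big).
\]
\end{lemma}

\begin{proof}
Write $X=\wedge^iM=X_1+X_2$, where $X_1$ is the leading rank one term of the singular value decomposition. Then $\|X_2\|=e^{-\gap(M)}\|X\|$. Decompose $X'=\wedge^iM'$ in the same way, and let $Y=\wedge^iG$. Let $u_a$ be the first $i$ left singular vectors of $M$ and $v_b$ the first $i$ right singular vectors of $M'$. The hypothesis says that $\det(\langle Gu_a,v_b\rangle)=0$, that is, $X_1'YX_1=0$. Hence $X'YX=X_1'YX_2+X_2'YX$.
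\end{proof}

\subsection{Pressure and domination}
The sequence $Z_n(A)$ is submultiplicative. Therefore $Z_n(A)\ge e^{nP(A)}$, and for each $\eta>0$ there is $C_\eta\geq1$ with
\begin{equation}\label{free}
Z_n(A)\le C_\eta e^{n(P(A)+\eta)}\quad\text{for all }n\geq0.
\end{equation}

By \cite[Theorem A]{BG}, $A$ is $i$-dominated if and only if it has a dominated splitting whose dominating bundle $E^i_A$ has dimension $i$. Such a splitting persists on a neighborhood of $A$, and $E^i_B(x)$ is continuous in $(B,x)$; see \cite[Appendix B]{BDV2}. Moreover, the ratio of $\|\wedge^iB^n(x)\|$ to the Jacobian of $B^n(x)$ on $E^i_B(x)$ is bounded away from $0$ and $\infty$.

\subsection{Iterated function systems}
Let $D$ be the closed unit disc of $\R^2$. We consider finite families $F=(f_j)_{j\in\mathcal A}$ of $C^1$ contracting embeddings of $D$ into its interior, with disjoint images. For a word $u$ put $f_u=f_{u_0}\circ\dots\circ f_{u_{n-1}}$. The coding map $\pi\colon\mathcal A^{\mathbb N}\to D$ is given by $\{\pi(x)\}=\bigcap_nf_{x_0\dots x_{n-1}}(D)$, and its image is $\Lambda(F)$. The singularity dimension is the zero of the decreasing function
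\[
s\longmapsto\lim_{n\to\infty}\frac1n\log\sum_{|u|=n}\ \sup_{z\in\Lambda(F)}\varphi^s(Df_u(z)).
\]
For $s\le1$ we have $\varphi^s(M)=\|M\|^s$.

\section{Proof of Theorem~\ref{T1}}\label{S3}

In the dominated case, for $B$ near $A$, put
\[
\psi_B(x)=\sum_{j:\,\beta_j>0}\beta_j\log\big|\det B(x)|_{E^j_B(x)}\big|,\qquad E^d_B=\R^d.
\]
Then $\log\varphi(B^n)$ is a Birkhoff sum of $\psi_B$ up to a bounded error. So $P(B)$ is the usual topological pressure of $\psi_B$, which is continuous in $B$.

From now on we fix $i<d$ such that $\beta_i>0$ and $A$ is not $i$-dominated. We need four perturbation lemmas, proved in Section~\ref{S6}. The first one aligns two matrices so that their norms multiply.

\begin{lemma}\label{align}
For each $\epsilon\in(0,1/2]$ there is $c(\epsilon)>0$ with the following properties.
\begin{enumerate}
\item[(a)] Given $M,M'\in\GL(d,\R)$, there is $h$ with $\|h-I\|\le\epsilon$ and $\|\wedge^j(M'hM)\|\ge c(\epsilon)\|\wedge^jM'\|\,\|\wedge^jM\|$ for all $j$.
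\item[(b)] Given $M\in\GL(d,\R)$, there is $h$ with $\|h-I\|\le\epsilon$ such that, for all $j$, the spectral radius of $\wedge^j(hM)$ is at least $c(\epsilon)\|\wedge^jM\|$.
\end{enumerate}
\end{lemma}

The second one produces the hypothesis of Lemma~\ref{cancel}. It is a variant of the interchange of directions of Bochi and Viana \cite{BV}.

\begin{lemma}\label{mix}
Given $C>0$ and $\epsilon\in(0,1/2]$, there are $\gamma>0$ and $m^*$ such that the following holds. Let $m\ge m^*$, $\|L_t^{\pm1}\|\le e^C$ for $0\le t<m$, and $\gap(L_{m-1}\cdots L_0)\le\gamma m$. For any subspaces $U,V$ of dimensions $i,d-i$, there are $h_t$ with $\|h_t-I\|\le\epsilon$ and
\[
(L_{m-1}h_{m-1}\cdots L_0h_0)\,U\cap V\neq\{0\}.
\]
\end{lemma}

The last two provide long products without a gap and with a gap.

\begin{lemma}\label{periodic}
Every neighborhood of a cocycle that is not $i$-dominated contains a locally constant cocycle $A'$ with a periodic point $p$, not fixed by $T$, such that $\gap((A')^m(p))=o(m)$.
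\end{lemma}

\begin{lemma}\label{split}
Given $L\in\GL(d,\R)$ and $\epsilon>0$, there is $\gamma_0>0$ such that, for all large $m$, some product of $m$ matrices $\epsilon$-close to $L$ has gap at least $\gamma_0m$.
\end{lemma}

By Lemma~\ref{periodic} we may assume that $A(x)$ depends only on $x_{-l_0},\dots,x_{l_0}$, and that $\gap(A^m(p))=o(m)$ for a periodic point $p$. The period $g$ of $p$ is a non-constant word, say of length $q$. Fix a small $\epsilon>0$. We shall construct $B$ and $B_K$ within distance $C\epsilon$ of $A$, where $C$ depends only on $A$.

The idea is to raise the pressure slightly on a hierarchy of words. The two halves of each word are aligned, unless the word cannot be extended to the next level. In that case they are made to cancel. Only infinite hierarchies profit from the gain, and a small perturbation stops them all.

\subsection{A hierarchy of words}
We use integers $R$ and $m_0$, depending only on $A$, $\alpha$ and $\epsilon$, and an integer $n$, which is chosen last and is large. All constants in $O(\cdot)$ are independent of $n$, of the level $k$ and of the words involved.

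A \emph{word of level $0$} has the form
\[
0^{n+1}\,1\,e\,1\,u_1\,1\,u_2\,1\cdots u_R\,1,
\]
where $u_1,\dots,u_R$ are arbitrary words of length $n$ and $e\in\{0,1\}$ is its \emph{label}. A \emph{word of level $k\geq1$} has the form
\[
b\,e\,g^{m_0+k}\,b',
\]
where its \emph{halves} $b,b'$ have level $k-1$ and labels $0,1$ respectively, and $e\in\{0,1\}$ is its own label. The \emph{constituents} of a word are the word itself, its halves, their halves, and so on. Words of level $k$ have a common length $n_k$, with
\begin{equation}\label{length}
n_0=(R+1)(n+1)+3,\qquad n_k=2^k(n_0+O(1)).
\end{equation}
Those with a given label correspond bijectively to the choices of $2^kR$ words of length $n$.

A \emph{block} of $x\in\Sigma$ is an interval of positions on which $x$ spells a word of some level.

\begin{lemma}\label{nested}
If two blocks of $x$ meet, one is a constituent of the other.
\end{lemma}

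\begin{proof}
Since $g$ is non-constant and $n>q$, the string $0^{n+1}1$ occurs in a word of any level only at the beginning of a constituent of level $0$. Every such word starts with this string and ends with $1$. If a block starts inside another one, its initial string therefore cannot extend past the end of the other. So two blocks that meet share a constituent of level $0$. In particular, distinct blocks of level $0$ are disjoint.

Suppose that distinct blocks of level $k-1$ are disjoint. Two blocks of level $k$ that meet then share a half. Its label says whether it is the first or the second half of each, so the blocks coincide. Finally, if blocks of levels $j<k$ meet, the first one meets a constituent of level $j$ of the second, and hence equals it.
\end{proof}

\subsection{Matrices attached to the words}
The \emph{interior} of a word is the set of its positions other than the first $l_0$ and the last $l_0$. On the interior, the values of $A$ are determined by the word. Let $A[u]$ be their product over the interior of $u$. For each word $b$ of the hierarchy we modify these values and call the new product $M(b)$.

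\smallskip\noindent\emph{Level $0$.}
On the interior of the initial string $0^{n+1}$ the cocycle $A$ is constant. Use Lemma~\ref{split} to replace its values there by $\epsilon$-close matrices whose product $M_0$ satisfies $\gap(M_0)\ge\gamma_0n-O(1)$. For $r=1,\dots,R$ in turn, multiply the matrix at the first interior position of $u_r$ on the right by the matrix $h$ of Lemma~\ref{align}(a), applied to $M'=A[u_r]$ and to the product $M$ accumulated so far. Finally multiply every matrix on the interior of $b$ by $e^\epsilon$.

Only $O(1)$ positions lie outside the interiors of $0^{n+1},u_1,\dots,u_R$. Hence
\[
\log\|\wedge^jM(b)\|=\log\Psi_j(b)+O(1),
\]
where
\[
\Psi_j(b)=e^{j\epsilon n_0}\|\wedge^jM_0\|\prod_{r=1}^R\|\wedge^jA[u_r]\|.
\]
Define
\begin{equation}\label{P1}
P_1=\frac1{n_0}\log\Big(e^{|\alpha|\epsilon n_0}\,\varphi(M_0)\Big(\sum_{|u|=n}\varphi(A[u])\Big)^R\Big).
\end{equation}
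The expression inside the logarithm is the sum of $\prod_j\Psi_j(b)^{\beta_j}$ over the words of level $0$ with a fixed label. We have $P_1=O(1)$. Also $\varphi(M_0)\ge e^{-C'n}$ with $C'$ independent of $R$, and $\sum_u\varphi(A[u])\ge e^{nP(A)-O(1)}$. Thus
\[
\liminf_{n\to\infty}P_1\ge|\alpha|\epsilon+\frac{RP(A)-C'}{R+1}.
\]
We fix $R$ so large that, for all large $n$,
\begin{equation}\label{gain}
P_1\ge P(A)+|\alpha|\epsilon/2.
\end{equation}

\smallskip\noindent\emph{Level $k\ge1$.}
Let $w=b\,e\,g^{m_0+k}\,b'$. Its \emph{middle} consists of the $m_k=(m_0+k)q+1+2l_0$ positions between the interiors of $b$ and $b'$. Apart from boundedly many factors, the product $G$ of $A$ over the middle is a product along the orbit of $p$. So $\gap(G)=o(m_k)$ as $m_k\to\infty$, uniformly in $w$ and $n$.

For each fixed perturbation size $\epsilon'$, it follows that Lemma~\ref{mix} applies to the middle, and that $c(\epsilon')\ge e^{-m_k}$, as soon as $m_k$ is large. We can therefore fix $m_0$, and then a sequence $\epsilon\ge\epsilon_k\downarrow0$, such that both facts hold with $\epsilon'=\epsilon_k$ for every $k\ge1$.

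We keep the matrices already chosen on the interiors of $b$ and $b'$, and define two sets of matrices on the middle.
\begin{itemize}
\item The \emph{aligning matrices} are those of $A$, with the first one multiplied on the right by the matrix $h$ of Lemma~\ref{align}(a), applied to $M(b')G$ and $M(b)$ with size $\epsilon_k$. We put $M(w)=M(b')GhM(b)$.
\item The \emph{cancelling matrices} are given by Lemma~\ref{mix} with size $\epsilon_k$, $U=U(M(b))$ and $V=V(M(b'))$. If $\widetilde G$ is their product, we put $\widetilde M(w)=M(b')\widetilde GM(b)$.
\end{itemize}
Set $\Psi_j(w)=\Psi_j(b)\Psi_j(b')$.

\begin{proposition}\label{sums}
Let $\gamma=\beta_i\gamma_0/(2R+2)$. Summing over all words $w$ of level $k\geq1$,
\begin{align}
\sum_w\varphi(M(w))&\ge\exp\big(n_k(P_1-O(1/n))\big),\label{lower}\\
\sum_w\varphi(\widetilde M(w))&\le\exp\big(n_k(P_1-\gamma+O(1/n))\big).\label{upper}
\end{align}
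\end{proposition}

\begin{proof}
By the choice of $h$ and of $\epsilon_k$,
\[
\log\|\wedge^jM(w)\|=\log\|\wedge^jM(b)\|+\log\|\wedge^jM(b')\|+O(m_k).
\]
Since $\sum_km_k2^{-k}=O(1)$, induction gives
\begin{equation}\label{weights}
\log\|\wedge^jM(w)\|=\log\Psi_j(w)+O(2^k)
\end{equation}
at every level $k\ge0$. The sum of $\prod_j\Psi_j(w)^{\beta_j}$ over the words of level $k$ is $2\exp(2^kn_0P_1)$. With \eqref{length}, this proves \eqref{lower}.

At level $0$ we have
\[
2\log\Psi_i-\log\Psi_{i-1}-\log\Psi_{i+1}=\gap(M_0)+\sum_r\gap(A[u_r])\ge\gamma_0n-O(1),
\]
with $\Psi_0=1$. By \eqref{gap} and \eqref{weights}, both $M(b)$ and $M(b')$ therefore have gap at least $2^{k-1}(\gamma_0n-O(1))$. Apply Lemma~\ref{cancel} to the $i$-th exterior power, and submultiplicativity to the others. We obtain
\[
\varphi(\widetilde M(w))\le\exp\big(-\beta_i2^{k-1}\gamma_0n+O(2^k)\big)\prod_j\Psi_j(w)^{\beta_j}.
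\]
Summing over $w$ and using \eqref{length} proves \eqref{upper}.
\end{proof}

\subsection{The cocycles $B$ and $B_K$}
A block is \emph{maximal} if it is not contained in a block of higher level. By Lemma~\ref{nested}, the interiors of the blocks of level $0$ and the middles of the other blocks are pairwise disjoint. We define $B(x)$ according to the location of position $0$ in $x$.
\begin{itemize}
\item In the interior of a block of level $0$ that is not maximal, use the matrix chosen above at level $0$.
\item In the middle of a block of level $k\geq1$, use the cancelling matrix if the block is maximal, and the aligning matrix otherwise.
\item In all other cases put $B(x)=A(x)$.
\end{itemize}
For $K\ge1$, define $B_K$ by the same rules, disregarding all blocks of level larger than $K$. In particular, blocks of level $K$ then count as maximal.

Each $B_K$ is locally constant. It differs from $B$ only on middles of level at least $K$, so $\sup_x\|B(x)-B_K(x)\|\le C\epsilon_K$. Hence $B$ is continuous and $B_K\to B$. All these cocycles are $C\epsilon$-close to $A$.

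Let $c_0=\min\{\gamma,|\alpha|\epsilon/2\}$ and $\eta=c_0/10$. These numbers do not depend on $n$.

Every word $w$ of level $k$ is a half of a word of level $k+1$. At a point where $w$ occurs in this way, the product of $B$ over $w$ is $M(w)$, up to $2l_0$ bounded factors. Thus \eqref{lower} bounds $Z_{n_k}(B)$ from below. Letting $k\to\infty$ gives, for large $n$,
\begin{equation}\label{PB}
P(B)\ge P_1-\eta.
\end{equation}

To bound $P(B_K)$, take $x\in\Sigma$ and a large $N$. Split $[0,N)$ into:
\begin{itemize}
\item two end pieces, each of length less than $n_K$ and possibly empty;
\item at most $N/n_0$ maximal blocks with levels in $\{1,\dots,K\}$;
\item at most $N/n_0+1$ intervals between them, on which $B_K=A$.
\end{itemize}
If $n$ is large, the number of possible patterns of cut points is at most $e^{\eta N}$ for all large $N$. The level of a block is determined by its length.

Fix a pattern, use submultiplicativity, and sum over the contents of each piece. The product over a maximal block $w$ is $\widetilde M(w)$, up to $2l_0$ bounded factors. By \eqref{upper}, a block of level $k$ contributes at most $e^{n_k(P_1-c_0+\eta)}$ if $n$ is large. By \eqref{free} and \eqref{gain}, an intermediate interval of length $m$ contributes at most $C_\eta e^{m(P_1-c_0+\eta)}$. The end pieces contribute a constant depending on $K$ and $n$. Therefore
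\[
P(B_K)\le P_1-c_0+2\eta+\frac{\log C_\eta}{n_0}\le P_1-c_0+3\eta,
\]
provided $n$ is large. None of the conditions on $n$ depends on $K$. Together with \eqref{PB}, this gives $P(B_K)\le P(B)-c_0/2$ for all $K$. Theorem~\ref{T1} is proved. \qed

\section{Proof of Theorem~\ref{T2}}

Take $\alpha=(1,0,\dots,0)$ and $i=1$. The sequence $\sup_x\|A^n(x)\|$ is submultiplicative, and it is obtained from $Z_n(A)$ by replacing the sum over words with a maximum. Make this replacement in \eqref{free}, in the definition \eqref{P1} of $P_1$, and in Proposition~\ref{sums}. The estimates \eqref{gain}, \eqref{lower} and \eqref{upper} keep their proofs, with $\chi(A)$ in place of $P(A)$. The concluding argument of Section~\ref{S3} no longer needs to count patterns. It gives $B$ arbitrarily close to $A$, cocycles $B_K\to B$, and $c>0$ such that
\[
\chi(B_K)\le\chi(B)-c\quad\text{for all }K.
\]

Let $x$ be periodic. A block of level $k$ contains both $g^{m_0+k}$ and $0^{n+1}$. If $x$ had blocks of arbitrarily high level, it would lie on the orbit of $p$, which does not contain $0^{n+1}$. So the levels of the blocks of $x$ are bounded, and $B=B_K$ along the orbit of $x$ for large $K$. The top exponent of $B$ at $x$ is then at most $\chi(B_K)\le\chi(B)-c$. \qed

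\section{Proof of Theorem~\ref{T3} and of Corollary~\ref{C1}}

Two new constraints appear here. The matrices may depend only on the future of a sequence, and they must be derivatives of actual maps. We meet both by starting from an affine system and twisting it inside disjoint round discs. In this section $T$ is the one-sided shift, $R_\theta$ is the rotation of angle $\theta$, and the notation of Section~\ref{S3} is discarded.

\subsection{The affine system}
Let $\mathcal A=\{0,1\}\times\{0,\dots,N\}$, $\kappa=2N+2$, $a=1/(4\kappa)$ and $\rho=ae^{-\lambda}$. The constants $N$ and $\lambda$ will be large. The first component of a letter is its \emph{clock bit}. A letter is \emph{neutral} if its second component is $0$. Put
\[
L_j=\rho I\ \text{ if $j$ is neutral},\qquad L_j=\rho\diag(e^\lambda,e^{-\lambda})\ \text{ otherwise}.
\]
Let $c_j$, $j\in\mathcal A$, be the midpoints of $\kappa$ equal subintervals of $[-1,1]\times\{0\}$, and let $g_j(z)=c_j+L_jz$.

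For a word $u$, put $c_u=g_u(0)$ and $a_u=\prod_t\|L_{u_t}\|$. Let $D_u$ and $2D_u$ be the closed discs with center $c_u$ and radii $a_u$ and $2a_u$. Since $c_{uj}=c_u+a_uc_j$, the discs $2D_{uj}$, $j\in\mathcal A$, are pairwise disjoint and lie in $D_u$. Consequently $2D_u\cap2D_v=\emptyset$ whenever neither of $u,v$ is a prefix of the other. Also $g_j(D_u)\subset D_{ju}$.

\subsection{Legal words and angles}
Let $y\in\{0,1\}^{\mathbb N}$ be the period-doubling sequence, defined by $y_{2t}=0$ and $y_{2t+1}=1-y_t$. Every subword of length four contains a $1$, which reveals the parity of its position. By induction, for each power of two $m$ there is $l(m)$ such that a subword of $y$ of length $l(m)$ determines its position modulo $m$.

Let $n_k=2^{k_0+k}$ for $k\geq1$, where $k_0$ is large, and let $\eta=\sum_kk/n_k=2^{1-k_0}$. Set $w_0=0$, and choose inductively integers
\[
l_k>\max\{l(n_k),w_{k-1},1\},\qquad w_k\ge\max\{2l_k,\,2^{k+6}n_k\},
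\]
with $w_k$ even. Consider a word of length $l_k$ over $\mathcal A$. If its clock bits form a subword of $y$, the position of that subword modulo $n_k$ is called its \emph{$k$-phase}. The word is \emph{forbidden} if either its clock bits do not form a subword of $y$, or its $k$-phase lies in $[n_k-k,n_k)$ and its first letter is not neutral.

A word or sequence is \emph{legal} if it has no forbidden subword. Along a legal word, the $k$-phases of consecutive subwords of length $l_k$ differ by one.

The \emph{level} of $x\in\mathcal A^{\mathbb N}$ is the largest $k\geq0$ such that $x_0\dots x_{w_k-1}$ is legal. It is $\infty$ if $x$ is legal. For $K\in\{1,2,\dots,\infty\}$, let the \emph{$K$-level} be the minimum of the level and $K$. If $x$ has $K$-level $k$, define
\[
\theta_K(x)=\begin{cases}
\pi/2&\text{if }k=0,\\
\pi/(2k)&\text{if $1\le k<\infty$ and $x_0\dots x_{l_k-1}$ has}\\
&\text{$k$-phase in }[n_k-k,n_k),\\
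0&\text{otherwise.}
\end{cases}
\]
Put $w_\infty=\infty$. The \emph{$K$-terminal prefix} of $x$ is its shortest prefix that is illegal or has length $w_K$. It exists unless $K=\infty$ and $x$ is legal. It has length at least two, and it determines $\theta_K(x)$. So we may write $\theta_K(u)$ for a $K$-terminal word $u$.

\subsection{The systems $F_K$}
Fix a smooth function $\xi\colon[0,\infty)\to[0,1]$, equal to $1$ on $[0,3/2]$ and to $0$ on $[2,\infty)$. For a letter $j$, the discs $2D_v$ with $jv$ $K$-terminal are pairwise disjoint. Define $h_{j,K}$ to be the identity outside these discs, and
\[
h_{j,K}(z)=c_v+R_{\theta_K(jv)\,\xi(|z-c_v|/a_v)}(z-c_v)\qquad(z\in2D_v).
\]
Each of these twists preserves area and has $C^1$ distance at most $C_0\theta_K(jv)$ from the identity, with $C_0$ absolute.

For finite $K$ there are finitely many twists, so $h_{j,K}$ is a smooth diffeomorphism. The maps $h_{j,K}$ and $h_{j,\infty}$ differ only in twists of angle at most $\pi/(2K)$. Hence $h_{j,K}\to h_{j,\infty}$ in $C^1$. The limit is a bijection with Jacobian one, so it is a $C^1$ diffeomorphism.

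Put $f_{j,K}=g_j\circ h_{j,K}$. If $N$ is large, these maps are contractions with disjoint images. They form a system $F_K$ with coding map $\pi_K$, and $F_K\to F:=F_\infty$ in the $C^1$ topology.

\begin{lemma}\label{geometry}
If all proper prefixes of $u$ are legal and shorter than $w_K$, then $f_{u,K}(D)\subset D_u$. Moreover, for every $x$,
\begin{equation}\label{derivative}
Df_{x_0,K}(\pi_K(Tx))=L_{x_0}R_{\theta_K(x)}.
\end{equation}
\end{lemma}

\begin{proof}
We use induction on the length of $u=jv$. The word $v$ satisfies the same hypothesis, so $f_{v,K}(D)\subset D_v$. If $jv'$ is $K$-terminal, then $v'$ is not a proper prefix of $v$. Therefore $2D_{v'}$ is disjoint from $D_v$, or it is contained in $D_v$, or $v'=v$. In each case the twist on $2D_{v'}$ preserves $D_v$. Hence $f_{u,K}(D)\subset g_j(D_v)\subset D_u$.

If $x$ has $K$-terminal prefix $x_0v$, it follows that $\pi_K(Tx)\in D_v$. Near this disc $h_{x_0,K}$ is a rigid rotation of angle $\theta_K(x)$, which proves \eqref{derivative}. In the remaining case $K=\infty$ and $x$ is legal. Then $\pi_\infty(Tx)$ lies in $D_v$ for every prefix $v$ of $Tx$, and so in none of the twisted discs of $h_{x_0,\infty}$. Since the twists sum in $C^1$, the derivative of $h_{x_0,\infty}$ at this point is the identity.
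\end{proof}

\subsection{The lower bound for $F$}
Let $X$ consist of the sequences with clock bits $y$ whose letter at position $t$ is neutral exactly when $t\bmod n_k\in[n_k-k,n_k)$ for some $k$. These sequences are legal. At most $\eta n$ of the first $n$ positions are neutral, and there are $N$ choices at each of the others. Give $X$ the uniform product measure. A cylinder $[u]$ of length $n$ meeting $X$ then has measure at most $N^{-(1-\eta)n}$, and $a_u\ge(ae^{-\lambda\eta})^n$.

Suppose that two sequences of $X$ first differ after their common prefix $u$. By Lemma~\ref{geometry}, their images lie in different discs $D_{uj}$, and so are at distance at least $a_u/\kappa$. The mass distribution principle gives
\begin{equation}\label{dimlower}
\dim_H\Lambda(F)\ge s_-:=\frac{(1-\eta)\log N}{\log(4\kappa)+\lambda\eta}.
\end{equation}
By \eqref{derivative}, the derivative of $f_{u,\infty}$ along these sequences has norm $a_u$. So the pressure is positive for $s<s_-$, and the singularity dimension is at least $s_-$ too.

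\subsection{The upper bound for $F_K$}
Fix $K<\infty$ and $x\in\mathcal A^{\mathbb N}$. We estimate the product, from left to right, of the matrices $L_{x_t}R_{\theta_K(T^tx)}$ for $0\le t<n$. Each has norm at most $a$. The $K$-level of a time $t$ means that of $T^tx$.

Call an interval of times \emph{balanced} if it is of one of the following types:
\begin{itemize}
\item two consecutive times of level $0$;
\item $2n_k$ consecutive times of $K$-level $k\ge1$, the first of which has $k$-phase $n_k-k$.
\end{itemize}
On an interval of the second type there are two runs of $k$ neutral letters, each contributing $\rho^kR_{\pi/2}$. No other rotation occurs. The product is
\[
\rho^{2n_k}R_{\pi/2}\diag(e^{\lambda r},e^{-\lambda r})R_{\pi/2}\diag(e^{\lambda r'},e^{-\lambda r'}),\qquad 0\le r,r'\le n_k.
\]
Its norm is $\rho^{2n_k}e^{\lambda|r-r'|}\le(ae^{-\lambda/2})^{2n_k}$. Similarly, an interval of the first type has a product of norm at most $(ae^{-\lambda/2})^2$.

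We claim that disjoint balanced intervals cover most of $[0,n)$. Let $E_k$ be the set of times of level at least $k$. If $t\in E_k$ and $t+1\notin E_k$, a forbidden word ends at position $t+w_k$. Its length is at most $l_k\le w_k/2$, because $l_{k+1}>w_k$. So no time in $(t,t+w_k/2]$ belongs to $E_k$. Thus $E_k\cap[0,n)$ consists of at most $2n/w_k+1$ intervals.

It follows that the times of $K$-level $k\geq1$ form at most $4n/w_k+2$ intervals. Each is covered by disjoint balanced intervals, except for at most $3n_k$ times. The times of level $0$ form at most $2n/w_1+2$ intervals, each with at most one time left over. The total number of times left over is at most
\[
n\Big(\sum_{k\ge1}\frac{12n_k}{w_k}+\frac2{w_1}\Big)+C_K\le\frac n4+C_K,
\]
where $C_K$ does not depend on $x$ or $n$.

Put $b=ae^{-\lambda/3}$. Since $\frac34\cdot\frac12>\frac13$, equation \eqref{derivative} now gives, for all large $n$,
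\begin{equation}\label{contract}
\|Df_{u,K}(z)\|\le b^n\qquad\text{for }|u|=n,\ z\in\Lambda(F_K).
\end{equation}
Fix such an $n$ and take $b'>b$. The same bound holds with $b'$ on a $\delta$-neighborhood of $\Lambda(F_K)$, for some $\delta>0$. Hence each of these maps $f_{u,K}$ contracts by $(b')^n$ the diameter of any subset of $\Lambda(F_K)$ of diameter less than $\delta$. Iterating, we cover $\Lambda(F_K)$ by $\kappa^m$ sets of diameter $O((b')^m)$. Letting $b'\downarrow b$, we obtain
\begin{equation}\label{dimupper}
\overline{\dim}_B\,\Lambda(F_K)\le s_+:=\frac{\log\kappa}{\log(1/b)}\le\frac{3\log\kappa}{\lambda}.
\end{equation}
By \eqref{contract}, the pressure is negative for $s_+<s\le1$. So the singularity dimension is at most $s_+$ as well.

Finally choose $N$ large, then $\lambda$ large, and then $k_0$ large. In \eqref{dimlower} and \eqref{dimupper} we get $s_->1-\epsilon$ and $s_+<\epsilon$. This proves Theorem~\ref{T3}. \qed

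\subsection{Horseshoes}
To prove Corollary~\ref{C1}, take the systems above for $\epsilon/2$. Choose disjoint closed intervals $J_j\subset(-1,1)$, $j\in\mathcal A$, and increasing affine bijections $\psi_j\colon J_j\to[-2,2]$. Make the intervals so short that the Cantor set $\Gamma$ defined by the $\psi_j$ has box dimension less than $\epsilon/2$.

The affine maps $(g_j,\psi_j)$ preserve orientation, and send the disjoint convex bodies $D\times J_j$ to disjoint images. By the disc theorem they extend to a compactly supported smooth diffeomorphism $G$ of $\R^3$.

Choose smooth cut-off functions $\zeta_j$ with disjoint supports and $\zeta_j=1$ near $J_j$. Let $H_K$ preserve the last coordinate $t$. For $t$ in the support of $\zeta_j$, let it act on $\R^2\times\{t\}$ as $h_{j,K}$ with all angles multiplied by $\zeta_j(t)$; elsewhere let it be the identity. Then $G\circ H_K\to G\circ H_\infty$ in $C^1$, and $G\circ H_K=(f_{j,K},\psi_j)$ on $D\times J_j$.

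The maximal invariant set of $G\circ H_K$ in $\bigcup_jD\times J_j$ is the horseshoe $\Lambda(F_K)\times\Gamma$. For $K=\infty$ its Hausdorff dimension is at least $\dim_H\Lambda(F)>1-\epsilon$. For finite $K$ its upper box dimension is less than $\epsilon$. The construction has compact support, so it can be placed in a chart of any three-manifold. \qed

\section{Main perturbation lemmas}\label{S6}

\subsection{Perturbations at a single time}
Lemma~\ref{align} is an irreducibility argument of the kind used by Abels, Margulis and Soifer \cite{AMS}.

\begin{proof}[Proof of Lemma~\ref{align}]
Let $X_j$ be an endomorphism of $\wedge^j\R^d$ of norm one, for $1\le j\le d$. The entries of $\wedge^jh$ are the $j\times j$ minors of $h$, which are linearly independent polynomials. So each polynomial $h\mapsto\tr(X_j\wedge^jh)$ is nonzero, and their product does not vanish identically near $I$. The function
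\[
(X_1,\dots,X_d)\longmapsto\max_{\|h-I\|\le\epsilon}\ \min_j|\tr(X_j\wedge^jh)|
\]
is therefore positive and continuous on a compact set. Let $c>0$ be its minimum.

For (a), let $u$ be a first left singular vector of $\wedge^jM$ and $v$ a first right singular vector of $\wedge^jM'$. Then
\[
\|\wedge^j(M'hM)\|\ge\|\wedge^jM'\|\,\|\wedge^jM\|\,|\langle(\wedge^jh)u,v\rangle|,
\]
and we take $X_j=uv^{\top}$. For (b), take $X_j=\wedge^jM/\|\wedge^jM\|$ and use that the modulus of the trace is at most $2^d$ times the spectral radius. Both statements hold with $c(\epsilon)=2^{-d}c$.
\end{proof}

\subsection{Perturbations along long products}

\begin{proof}[Proof of Lemma~\ref{mix}]
Let $U_t$ be the image of $U$ at time $t$, and $V_t$ the pullback of $V$ from time $m$ to time $t$. Suppose that for some $t<m$ there are unit vectors $u\in U_t$ and $v\in V_t$ with $\|u-v\|\le\epsilon$. Then the single perturbation $h_t=I+(v-u)u^\top$ suffices.

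Otherwise, the angle between $U_t$ and $V_t$ is bounded below in terms of $\epsilon$ for all $t<m$. Let $G=L_{m-1}\cdots L_0$. By the min-max principle there are unit vectors $u_0\in U_0$ and $v_0\in V_0$ with $\|Gu_0\|\le\sigma_i(G)$ and $\|Gv_0\|\ge\sigma_{i+1}(G)$. Let $u_t,v_t$ be their unperturbed images.

The angle bound gives $\delta=\delta(\epsilon)>0$ with the following property. Take a linear map of the plane spanned by $u_t,v_t$ whose matrix in the normalized basis has entries $\delta$-close to those of the identity. Extended by the identity on the orthogonal complement, it is $\epsilon$-close to $I$. Set $\gamma=\frac12\log(1+\delta)$.

Let $h_0$ send $u_0$ to $u_0+\delta v_0$ and fix $v_0$. For $1\le t\le m-2$, let $h_t$ fix $u_t$ and multiply $v_t$ by $1+\delta$. At time $m-1$ the perturbed image of $u_0$ is
\[
u_{m-1}+\delta(1+\delta)^{m-2}v_{m-1}.
\]
The ratio of the norms of the first and second summands is at most $e^{2C+\gamma m}\delta^{-1}(1+\delta)^{2-m}$. This is less than $\delta$ for large $m$. A last shear $h_{m-1}$ removes the first summand, and the resulting nonzero vector is mapped into $V$.
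\end{proof}

\begin{proof}[Proof of Lemma~\ref{split}]
Approximate $L$ by a matrix $L_1$ that is diagonalizable over $\mathbb C$ and whose eigenvalues have arguments in $\pi\mathbb Q$. Some power $L_1^r$ is diagonalizable over $\R$ with positive eigenvalues. Choose $h$ close to $I$, diagonal in the same basis, such that $L_1^rh$ has distinct positive eigenvalues $\mu_1>\dots>\mu_d$. Use $L_1$ at every step, inserting $h$ once every $r$ steps. The gap of the product of $m$ factors is $\lfloor m/r\rfloor\log(\mu_i/\mu_{i+1})+O(1)$.
\end{proof}

\subsection{Proof of Lemma~\ref{periodic}}
Statements of this type are known for derivatives along periodic orbits \cite{BGV}. We give a direct proof for cocycles.

Let $A$ not be $i$-dominated, with $\|A^{\pm1}\|\le e^C$, and fix small $\epsilon,\gamma>0$. There are arbitrarily large $m$ and points $x$ with $\gap(A^m(x))\le\gamma m$. Choose $l$ such that $A$ varies by less than $\epsilon$ on each cylinder fixing the coordinates in $[-l,l]$. For large $m$ there is a prime $q$ with $m+2l+2\le q\le(1+\gamma)m$. Take a non-constant $q$-periodic sequence $p$ that agrees with $x$ on $[-l,m+l)$. Since $q$ is prime, the points $T^tp$, $0\le t<q$, are distinct.

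Put $L_t=A(T^tx)$ for $t<m$, and $L_t=A(T^tp)$ for $m\le t<q$. These matrices are $\epsilon$-close to $A(T^tp)$, and their product $G$ has gap at most $(1+2C)\gamma q$. Replace $L_{q-1}$ by $hL_{q-1}$, with $h$ given by Lemma~\ref{align}(b) for $G$. Let $\mu_1\ge\dots\ge\mu_d$ be the moduli of the eigenvalues of $hG$. Each product $\mu_1\cdots\mu_j$ is comparable to $\|\wedge^jG\|$, with constants depending only on $\epsilon$ and $d$. By \eqref{gap}, for large $m$,
\[
\delta:=\frac1q\log\frac{\mu_i}{\mu_{i+1}}\le(2+2C)\gamma.
\]

If $\delta>0$, the first $i$ eigenvalues determine a real invariant subspace $E_0$ of dimension $i$. Let $E_t$ be its image at time $t$. Multiply $L_t$ on the right by the map that equals $e^{-\delta}I$ on $E_t$ and $I$ on $E_t^\perp$. This multiplies the eigenvalues on $E_0$ by $e^{-\delta q}$, and does not change those on $\R^d/E_0$. So in all cases we may assume that $\mu_i=\mu_{i+1}$.

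The final matrices $L_t$ are close to $A(T^tp)$ when $\epsilon$ and $\gamma$ are small. Take a fine partition of $\Sigma$ into cylinders that separates the points $T^tp$. It gives a locally constant cocycle $A'$, close to $A$, with $A'(T^tp)=L_t$. By the spectral radius formula, $\gap((A')^m(p))=o(m)$. \qed

\begin{thebibliography}{99}

\bibitem{AMS} H. Abels, G. Margulis and G. Soifer, Semigroups containing proximal linear maps, \emph{Israel J. Math.} 91 (1995).

\bibitem{B1} J. Bochi, Genericity of zero Lyapunov exponents, \emph{Ergodic Theory Dynam. Systems} 22 (2002).

\bibitem{B2} J. Bochi, preprint constructing a continuous cocycle with an isolated Lyapunov exponent (cited from memory; not used in the proofs).

\bibitem{BG} J. Bochi and N. Gourmelon, Some characterizations of domination, \emph{Math. Z.} 263 (2009).

\bibitem{BV} J. Bochi and M. Viana, The Lyapunov exponents of generic volume-preserving and symplectic maps, \emph{Ann. of Math.} 161 (2005).

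\bibitem{BDV1} C. Bonatti, L. J. D\'iaz and M. Viana, Discontinuity of the Hausdorff dimension of hyperbolic sets, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 320 (1995).

\bibitem{BDV2} C. Bonatti, L. J. D\'iaz and M. Viana, \emph{Dynamics Beyond Uniform Hyperbolicity}, Springer, 2005.

\bibitem{BGV} C. Bonatti, N. Gourmelon and T. Vivier, Perturbations of the derivative along periodic orbits, \emph{Ergodic Theory Dynam. Systems} 26 (2006).

\bibitem{CFH} Y. Cao, D.-J. Feng and W. Huang, The thermodynamic formalism for sub-additive potentials, \emph{Discrete Contin. Dyn. Syst.} 20 (2008).

\bibitem{CPZ} Y. Cao, Y. Pesin and Y. Zhao, Dimension estimates for non-conformal repellers and continuity of sub-additive topological pressure, \emph{Geom. Funct. Anal.} 29 (2019).

\bibitem{Fa} K. Falconer, The Hausdorff dimension of self-affine fractals, \emph{Math. Proc. Cambridge Philos. Soc.} 103 (1988).

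\bibitem{FS} D.-J. Feng and P. Shmerkin, Non-conformal repellers and the continuity of pressure for matrix cocycles, \emph{Geom. Funct. Anal.} 24 (2014).

\bibitem{FSi} D.-J. Feng and K. Simon, Dimension estimates for $C^1$ iterated function systems and repellers. Part I, \emph{Ergodic Theory Dynam. Systems} 43 (2023).

\bibitem{K} B. Kalinin, Liv\v sic theorem for matrix cocycles, \emph{Ann. of Math.} 173 (2011).

\bibitem{Ma} R. Ma\~n\'e, Oseledec's theorem from the generic viewpoint, \emph{Proceedings of the International Congress of Mathematicians}, Warsaw, 1983.

\bibitem{Mc} C. McMullen, The Hausdorff dimension of general Sierpi\'nski carpets, \emph{Nagoya Math. J.} 96 (1984).

\bibitem{Mo} I. D. Morris, An inequality for the matrix pressure function and applications, \emph{Adv. Math.} 302 (2016).

\bibitem{PV} J. Palis and M. Viana, On the continuity of Hausdorff dimension and limit capacity for horseshoes, Lecture Notes in Math. 1331, Springer, 1988.

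\bibitem{VY} M. Viana and J. Yang, Continuity of Lyapunov exponents in the $C^0$ topology, \emph{Israel J. Math.} 229 (2019), arXiv:1612.09361.

\end{thebibliography}

\end{document}
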